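\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{define}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\PGL}{PGL}

\title[Quadratic PCF maps by hand]{Counting the quadratic post-critically finite maps over $\QQ$ by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37P05 (primary), 37P15, 37P20 (secondary)}
\keywords{Post-critically finite map, quadratic rational map, multiplier}

\begin{document}

\begin{abstract}
Lukas, Manes, and Yap showed by a computer search that the quadratic post-critically finite (PCF) maps with rational coefficients fall into twelve conjugacy classes. We give a short proof that needs no computer. By measuring the $p$-adic diameter of the post-critical set, we show that outside five classes such a map is determined by a pair of integers, for which there are seventeen possibilities. We rule out ten of them by following a critical point for at most five steps modulo a small prime.
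\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\phi \in \Qbar(z)$ be a rational function of degree at least $2$, acting on $\PP^1$, and write $\phi^n$ for its $n$th iterate. The maps $h\circ\phi\circ h^{-1}$ with $h\in\PGL_2(\Qbar)$ form the conjugacy class of $\phi$. The critical points of $\phi$ are the points at which it ramifies, and its post-critical set is
\[
P=\{\phi^n(\gamma) \mid n\geq 1,\ \gamma \text{ a critical point of } \phi\}.
\]

\begin{define}
The map $\phi$ is \emph{post-critically finite} (PCF) if $P$ is a finite set.
\end{define}

Brezin, Byrne, Levy, Pilgrim, and Plummer~\cite{BBLPP} tabulated the hyperbolic nonpolynomial PCF maps of degrees $2$ and $3$ with $\#P\leq 4$. The analogy between PCF maps and elliptic curves with complex multiplication~\cite{MdADS} suggests restricting the field of definition instead of the size of $P$. Benedetto, Ingram, Jones, and Levy~\cite{BIJL} proved that each number field carries only finitely many classes of quadratic PCF maps, and Lukas, Manes, and Yap determined them over $\QQ$. Our purpose is to give a simple proof of their theorem.

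\begin{thm}[{\cite[Theorem 1]{LMY}}]\label{thm:main}
A map $\phi\in\QQ(z)$ of degree $2$ is PCF if and only if it is conjugate over $\Qbar$ to one of the following twelve maps, no two of which are conjugate.
\begin{center}
\renewcommand{\arraystretch}{2.2}
\begin{tabular}{llll}
\textup{(1)} $z^2$ &
\textup{(2)} $\dfrac{1}{z^2}$ &
\textup{(3)} $z^2-2$ &
\textup{(4)} $z^2-1$\\
\textup{(5)} $\dfrac{1}{2(z-1)^2}$ &
\textup{(6)} $\dfrac{1}{(z-1)^2}$ &
\textup{(7)} $\dfrac{-1}{4z^2-4z}$ &
\textup{(8)} $\dfrac{-4}{9z^2-12z}$\\
\textup{(9)} $\dfrac{2}{(z-1)^2}$ &
\textup{(10)} $\dfrac{2z+1}{4z-2z^2}$ &
\textup{(11)} $\dfrac{-2z}{2z^2-4z+1}$ &
\textup{(12)} $\dfrac{3z^2-4z+1}{1-4z}$
\end{tabular}
\end{center}
\end{thm}

The only earlier proof known to us is the one in~\cite{LMY}. It starts from a height bound for multipliers, proved in~\cite{BIJL} by analysis on the Berkovich line. That bound leaves about $8\times10^{12}$ conjugacy classes, which are tested by machine using tables for $130$ primes. Maps with nontrivial automorphisms are treated separately, through a result of Jones and Manes~\cite{JM}.

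The proof below uses none of these results, and its outside inputs are textbook facts. The main point is that, outside five classes, $2/\lambda$ is an algebraic integer for every fixed point multiplier $\lambda$. Since also $|2/\lambda|<2$, there are very few possibilities for the cubic having these three numbers as its roots. All that remains of the search is Table~\ref{tab:sieve}, which has ten rows. We do not revisit the results of~\cite{LMY} on rational preperiodic points.

Several ingredients have precedents. The statement of Proposition~\ref{prop:divide} follows from~\cite[Theorems 1.2 and 1.5]{BIJL} for fixed points and at odd primes, and in general from work of Rivera-Letelier~\cite[Theorem B]{RL}. The step of Proposition~\ref{prop:exceptional} which places a fixed point in $P$ also follows from~\cite[Theorem A]{RL}. We prove both directly, in a few lines each. For other explicit estimates involving the multipliers of quadratic maps, see Ingram~\cite[Section 5]{Ingram}. Our normal forms and multiplier identities go back to Milnor~\cite{MilnorQuad, MilnorBicrit}. The idea of sieving by reduction modulo primes is taken from~\cite{LMY}, although our test is different. Anderson, Manes, and Tobin~\cite{AMT} kept the bounds at the various places separate, as we do, in their search for cubic PCF polynomials.

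\section{Background}\label{sec:bg}

We regard $\Qbar$ as a subfield of $\CC$. The complex absolute value is written $|\cdot|$, and $|\cdot|_v$ denotes a nonarchimedean absolute value on $\Qbar$. The multiplier of a cycle of length $n$ is the derivative of $\phi^n$, in a local coordinate, at a point of the cycle. It vanishes exactly when the cycle contains a critical point.

A quadratic map has two distinct critical points, two distinct critical values, and three fixed points counted with multiplicity. Let $\lambda_1,\lambda_2,\lambda_3$ be the multipliers of the fixed points, and let $\sigma_1,\sigma_2,\sigma_3$ be their elementary symmetric functions. If $\phi\in\QQ(z)$, then the $\sigma_i$ are rational by Galois invariance. We use the following classical facts.

\begin{thm}\label{thm:classical}
Let $\phi\in\Qbar(z)$ have degree at least $2$.
\begin{enumerate}
\item[\textup{(a)}] \textup{\cite[Corollary 14.5]{MilnorBook}} If $\phi$ is PCF, then the multiplier $\lambda$ of any cycle satisfies $\lambda=0$ or $|\lambda|>1$.
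\item[\textup{(b)}] \textup{\cite[Theorem 12.4]{MilnorBook}} If no fixed point has multiplier $1$, then the fixed points are simple, and their multipliers satisfy $\sum 1/(1-\lambda)=1$.
\item[\textup{(c)}] \textup{\cite[Lemma 3.1]{MilnorQuad}, \cite[Theorem 4.56]{ads}} If $\phi$ is quadratic, then $\sigma_3=\sigma_1-2$, and the pair $(\sigma_1,\sigma_2)$ determines the conjugacy class of $\phi$.
\end{enumerate}
\end{thm}

The next identity and its proof are due to Milnor~\cite[Section 3]{MilnorQuad}.

\begin{lem}\label{lem:rho}
A quadratic PCF map has exactly one cycle of length $2$, and the multiplier of this cycle is $\rho=2\sigma_1+\sigma_2$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:classical}(a), part (b) applies to both $\phi$ and $\phi^2$. So $\phi^2$ has five distinct fixed points, exactly three of which are fixed by $\phi$, and
\[
\sum_i\frac1{1-\lambda_i}=1,\qquad \sum_i\frac1{1-\lambda_i^2}+\frac2{1-\rho}=1.
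\]
Subtracting the first equation from twice the second gives
\[
\frac4{1-\rho}=1-\sum_i\frac1{1+\lambda_i}
=1-\frac{3+2\sigma_1+\sigma_2}{1+\sigma_1+\sigma_2+\sigma_3}
=\frac4{1-2\sigma_1-\sigma_2}.\qedhere
\]
\end{proof}

The following proposition takes the place of the height bound.

\begin{prop}\label{prop:divide}
Let $\phi\in\Qbar(z)$ be a quadratic PCF map, and let $\lambda\neq0$ be the multiplier of a cycle of length $n$. Then $4^n/\lambda$ is an algebraic integer.
\end{prop}

\begin{proof}
We must show that $|\lambda|_v\geq|4|_v^n$ for every $v$. Write the cycle as $(\alpha_j)_{j\in\ZZ/n\ZZ}$, with $\phi(\alpha_j)=\alpha_{j+1}$. No $\alpha_j$ is critical, so there is $h_j\in\PGL_2(\Qbar)$ sending $\alpha_j$ to $\infty$ and the critical points to $\pm1$. The map $\phi_j=h_{j+1}\circ\phi\circ h_j^{-1}$ has a simple pole at $\infty$, so it has the form $az+b+c/(z-e)$. Its critical points $e\pm\sqrt{c/a}$ are $\pm1$, and therefore
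\begin{equation}\label{eq:form}
\phi_j(z)=\frac1{\mu_j}\Bigl(z+\frac1z\Bigr)+b_j
\end{equation}
for some $\mu_j\neq 0$ and $b_j$. By the chain rule, $\prod_j\mu_j=\lambda$.

Let $Q_j=h_j(P)\setminus\{\infty\}$, and let $D_j=\max\{|x-y|_v : x,y\in Q_j\}$ be the diameter of this finite set. The critical values $\phi_j(\pm1)=b_j\pm2/\mu_j$ belong to $Q_{j+1}$, so
\begin{equation}\label{eq:A}
|\mu_j|_vD_{j+1}\geq|4|_v .
\end{equation}
In particular, every $D_j$ is positive. If $x\in Q_j$ is nonzero, then $\phi_j(x)\in Q_{j+1}$ and $\phi_j(x)-\phi_j(1)=(x-1)^2/(\mu_jx)$, so
\begin{equation}\label{eq:B}
|\mu_j|_vD_{j+1}\geq\frac{|x-1|_v^2}{|x|_v}.
\end{equation}
Some $x\in Q_j$ has $|x|_v\geq D_j$. Using this $x$ in~\eqref{eq:B}, we obtain
\begin{equation}\label{eq:C}
|\mu_j|_vD_{j+1}\geq D_j\qquad\text{if } D_j>1.
\end{equation}
Thus $|\mu_j|_vD_{j+1}\geq|4|_vD_j$ for every $j$: use~\eqref{eq:A} if $D_j\leq1$ and~\eqref{eq:C} otherwise. Multiplying these $n$ inequalities gives $|\lambda|_v\geq|4|_v^n$.
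\end{proof}

When $\sigma_3\neq0$, it is convenient to replace $(\sigma_1,\sigma_2)$ by the invariants
\[
B=-\frac{8}{\sigma_3},\qquad C=\frac{2(2\sigma_1+\sigma_2)}{\sigma_3}.
\]
These also determine the conjugacy class, because
\begin{equation}\label{eq:BC}
\sigma_1=2-\frac8B,\qquad \sigma_2=\frac{4(4-B-C)}{B}.
\end{equation}

\begin{define}
A quadratic map is of \emph{integral type} if $\lambda_1,\lambda_2,\lambda_3$ are nonzero and each $2/\lambda_i$ is an algebraic integer.
\end{define}

\section{Sieve}\label{sec:sieve}

To show that a given pair $(B,C)$ does not come from a PCF map, we first write down a map with these invariants and critical points $0$ and $\infty$. We then reduce it modulo one prime.

\begin{lem}\label{lem:model}
Let $B,C\in\QQ$ with $B\neq0$, put $m=B-1$, and let $\theta$ be a nonzero root of
\begin{equation}\label{eq:theta}
x^2+(m^2-m+BC)x-m^3 .
\end{equation}
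Then $(B,C)$ are the invariants of the quadratic map
\[
\psi(z)=\frac{\theta z^2+1}{\theta z^2-m}=1+\frac{B}{\theta z^2-m}.
\]
\end{lem}

\begin{proof}
The fixed points $z_1,z_2,z_3$ are the roots of $\theta z^3-\theta z^2-mz-1$, so
\[
\sum z_i=1,\quad \sum z_i^2=1+\frac{2m}\theta,\quad
\sum z_i^{-1}=-m,\quad \sum z_i^{-2}=m^2-2\theta .
\]
They satisfy $\theta z_i^2-m=B/(z_i-1)$ and $\theta z_i^2(z_i-1)=mz_i+1$. Hence
\[
\psi'(z_i)=-\frac{2\theta z_i(z_i-1)^2}{B}=-\frac2B\,(y_i+1-m),
\qquad\text{where } y_i=mz_i-z_i^{-1}.
\]
Put $\tau=\theta-m^3/\theta$. The sums above give $\sum y_i=2m$ and $\sum y_i^2=2m^2-6m-2\tau$, so that $\sum_{i<j}y_iy_j=m^2+3m+\tau$. It follows that
\[
\sigma_1=-\frac2B(3-m),\qquad \sigma_2=\frac4{B^2}(\tau+m+3).
\]
By~\eqref{eq:theta} we have $\tau=m-m^2-BC$, so $\tau+m+3=B(4-B-C)$. We recover~\eqref{eq:BC}.
\end{proof}

\begin{lem}\label{lem:test}
In Lemma~\textup{\ref{lem:model}}, suppose that $B,C\in\ZZ$ and that $\psi$ is PCF. Let $p\nmid 2B$ be a prime, and let $t\in\FF_p^\times$ be a root of the minimal polynomial of $\theta$. Suppose that $\infty$ lies on a cycle of length $n$ for
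\[
\widetilde\psi(z)=\frac{tz^2+1}{tz^2-m}\in\FF_p(z),
\]
and that either $m=0$ or this cycle does not contain $0$. Then $\psi^n(\infty)=\infty$.
\end{lem}

\begin{proof}
Since $\theta$ is an algebraic integer, there is a prime $\pp$ of $\QQ(\theta)$ above the kernel of the homomorphism $\ZZ[\theta]\to\FF_p$ sending $\theta$ to $t$. The resultant $\theta^2B^2$ of $\psi$ is a unit at $\pp$. So $\psi$ has good reduction $\widetilde\psi$, and reduction commutes with iteration.

The point $1=\widetilde\psi(\infty)$ lies on a cycle through the critical point $\infty$, so $\widetilde\psi^n(1)=1$ and $(\widetilde\psi^n)'(1)=0$. Thus $1$ is a simple zero of $\widetilde\psi^n(z)-z$. By Hensel's lemma it lifts to a point $\alpha$ of exact period $n$ for $\psi$, whose multiplier $\lambda$ satisfies $|\lambda|_\pp<1$. Since $p$ is odd, Proposition~\ref{prop:divide} forces $\lambda=0$. So the cycle of $\alpha$ contains $0$ or $\infty$. If it contains $0$, then so does the reduced cycle, in which case $m=0$ and $\psi(0)=\infty$. Either way it contains $\infty$.
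\end{proof}

\section{PCF maps of integral type}\label{sec:integral}

\begin{prop}\label{prop:integral}
If $\phi\in\QQ(z)$ is a quadratic PCF map of integral type, then $(B,C)$ is one of the seven pairs
\[
(1,0),\ (2,0),\ (3,0),\ (1,1),\ (2,1),\ (1,2),\ (2,2).
\]
\end{prop}

\begin{proof}
By~\eqref{eq:BC}, the numbers $2/\lambda_i$ are the roots of
\[
g(x)=x^3-\frac{2\sigma_2}{\sigma_3}x^2+\frac{4\sigma_1}{\sigma_3}x-\frac8{\sigma_3}
=x^3+(4-B-C)x^2+(4-B)x+B.
\]
The coefficients are rational and the roots are algebraic integers, so $B,C\in\ZZ$.

By Theorem~\ref{thm:classical}(a) we have $|\lambda_i|>1$, so each $1/(1-\lambda_i)$ has real part less than $1/2$. These three numbers add up to $1$, so each has positive real part. A real $\lambda_i$ is therefore less than $1$, and hence negative. Any nonreal multipliers form a complex conjugate pair. Thus $\sigma_3<0$, which means that $B\geq1$.

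The roots of $g$ have modulus less than $2$, so
\[
g(2)=32-5B-4C>0\qquad\text{and}\qquad -g(-2)=B+4C>0.
\]
By Lemma~\ref{lem:rho}, the $2$-cycle has multiplier $\rho=-4C/B$, and the second inequality says that $\rho<1$. If $C\neq0$, then Theorem~\ref{thm:classical}(a) gives $\rho<-1$, and Proposition~\ref{prop:divide} gives $16/\rho\in\ZZ$. Altogether, $B\geq1$ and $5B+4C<32$, and either $C=0$, or $4C>B$ and $C\mid 4B$. In particular $0\leq C\leq6$. The values $C=5,6$ would force $B\leq2$, so they fail the divisibility condition. Seventeen pairs remain:
\[
\begin{array}{c|ccccc}
C&0&1&2&3&4\\ \hline
B&\ 1,2,3,4,5,6\ &\ 1,2,3\ &\ 1,2,3,4\ &\ 3\ &\ 1,2,3
\end{array}
\]

Table~\ref{tab:sieve} lists the ten of these which are not in the statement. Suppose that $(B,C)$ is one of them, and let $\theta$ be the negative real root of~\eqref{eq:theta}. The map $\psi$ of Lemma~\ref{lem:model} is conjugate to $\phi$, so it is PCF. The table gives the minimal polynomial of $\theta$; the six quadratics have the nonsquare discriminants $57$, $96$, $304$, $153$, $68$, and $228$. It also gives $p$ and $t$ satisfying the hypotheses of Lemma~\ref{lem:test}. Hence $\psi^n(\infty)=\infty$, where $n$ is the length of the cycle shown.

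If $B>1$, then $\theta z^2-m<0$ for all real $z$, so $\psi(\RR)\subseteq\RR$. As $\psi(\infty)=1$, the orbit of $\infty$ never returns to $\infty$, a contradiction. If $(B,C)=(1,4)$, then $n=3$ and $\psi(z)=1-1/(4z^2)$. This map sends $\infty\mapsto1\mapsto3/4\mapsto5/9$, again a contradiction.
\end{proof}

\begin{table}[ht]
\caption{The ten excluded pairs. Here $\widetilde\psi(z)=(tz^2+1)/(tz^2-B+1)$ in $\FF_p(z)$.}
\label{tab:sieve}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|c|l|}\hline
$(B,C)$ & Minimal polynomial & $p$ & $t$ & Cycle of $\widetilde\psi$\\ \hline\hline
$(4,0)$ & $x+9$ & $7$ & $5$ & $\infty\to1\to3\to\infty$\\
$(5,0)$ & $x+16$ & $13$ & $10$ & $\infty\to1\to4\to\infty$\\
$(6,0)$ & $x+25$ & $7$ & $3$ & $\infty\to1\to5\to\infty$\\
$(3,1)$ & $x^2+5x-8$ & $29$ & $18$ & $\infty\to1\to3\to7\to10\to\infty$\\
$(3,2)$ & $x^2+8x-8$ & $23$ & $18$ & $\infty\to1\to17\to14\to8\to\infty$\\
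$(4,2)$ & $x^2+14x-27$ & $5$ & $2$ & $\infty\to1\to2\to\infty$\\
$(3,3)$ & $x^2+11x-8$ & $13$ & $11$ & $\infty\to1\to10\to8\to\infty$\\
$(1,4)$ & $x+4$ & $3$ & $2$ & $\infty\to1\to0\to\infty$\\
$(2,4)$ & $x^2+8x-1$ & $19$ & $9$ & $\infty\to1\to6\to\infty$\\
$(3,4)$ & $x^2+14x-8$ & $43$ & $26$ & $\infty\to1\to28\to\infty$\\ \hline
\end{tabular}
\end{table}

\section{PCF maps not of integral type}\label{sec:nonintegral}

A map can fail to be of integral type in two ways, which we take in turn. The first case is well known.

\begin{prop}\label{prop:poly}
If a quadratic PCF map $\phi\in\QQ(z)$ has a fixed point with multiplier $0$, then it is conjugate to $z^2$, $z^2-1$, or $z^2-2$.
\end{prop}

\begin{proof}
Moving the critical fixed point to $\infty$, we may conjugate $\phi$ to $z^2+c$. The multipliers are $0$ and $1\pm\sqrt{1-4c}$, so $c=\sigma_2/4$ is rational. A repetition in the sequence $0,c,c^2+c,\dots$ is a monic equation for $c$ over $\ZZ$, so $c\in\ZZ$. If $c\geq1$ or $c\leq-3$, the sequence is strictly increasing from its second term on.
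\end{proof}

For the second case we return to the inequalities in the proof of Proposition~\ref{prop:divide}, and use the fact that $P$ is defined over a field of degree at most $2$.

\begin{prop}\label{prop:exceptional}
Let $\phi\in\QQ(z)$ be a quadratic PCF map with $\sigma_3\neq0$ which is not of integral type. Then $\phi$ is conjugate to $k(z+1)^2/(4z)$ with $k=-1$ or $k=-3$.
\end{prop}

\begin{proof}
There are a fixed point $\alpha$, with multiplier $\lambda$, and a $v$ such that $0<|\lambda|_v<|2|_v$. By Proposition~\ref{prop:divide}, $v$ lies over $2$. We use the notation from the proof of that proposition with $n=1$, so that $\phi_0$ is conjugate to $\phi$ and $\mu_0=\lambda$. Write $Q=Q_0$ and $D=D_0$.

Since $|\lambda|_v<1$, inequality~\eqref{eq:C} shows that $D\leq1$. For nonzero $x\in Q$, inequality~\eqref{eq:B} now gives $|x-1|_v^2<|x|_v$. This forces $|x|_v=1$, so~\eqref{eq:B} reads $|x-1|_v^2\leq|\lambda|_vD$. By the ultrametric inequality,
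\begin{equation}\label{eq:D}
|x-y|_v^2\leq|\lambda|_vD\qquad\text{for all nonzero } x,y\in Q.
\end{equation}

If $0\notin Q$, then~\eqref{eq:D} gives $D\leq|\lambda|_v$. With~\eqref{eq:A} this yields $|4|_v\leq|\lambda|_v^2$, contrary to the choice of $v$. So $0\in Q$. Since $\phi_0(0)=\infty$, it follows that $\alpha\in P$.

Let $K$ be the field generated by the critical points of the original map $\phi\in\QQ(z)$. Then $[K:\QQ]\leq2$ and $P\subseteq\PP^1(K)$, so $\lambda\in K$. Therefore $|\lambda|_v$ is an integer power of $|2|_v^{1/2}$, and so $|\lambda|_v\leq|2|_v^{3/2}$. If both critical values of $\phi_0$ were nonzero, then~\eqref{eq:D} would give $|4/\lambda|_v^2\leq|\lambda|_v$. We would have
\[
|2|_v^4\leq|\lambda|_v^3\leq|2|_v^{9/2},
\]
which is false because $|2|_v<1$.

So $0$ is a critical value of $\phi_0$. After conjugating by $z\mapsto-z$ if necessary, we have $\phi_0(-1)=0$, and~\eqref{eq:form} becomes
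\[
\phi_0(z)=\frac{k(z+1)^2}{4z},\qquad k=\frac4\lambda .
\]
The two finite fixed points are the solutions of $2z/(z+1)=\pm\sqrt k$, and their multipliers are
\[
\frac{z\phi_0'(z)}{\phi_0(z)}=\frac{2z}{z+1}-1=-1\pm\sqrt k .
\]
Hence $\sigma_1=4/k-2$, and $k$ is rational. By Proposition~\ref{prop:divide} it is an integer. It is odd because $|k/2|_v>1$, and $|k|<4$ because $|\lambda|>1$. The value $k=1$ gives a multiplier $0$, which we have excluded. The value $k=3$ gives a multiplier $\sqrt3-1$, contrary to Theorem~\ref{thm:classical}(a).
\end{proof}

\section{The twelve classes}\label{sec:twelve}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:integral}, \ref{prop:poly}, and~\ref{prop:exceptional}, the quadratic PCF maps in $\QQ(z)$ lie in at most $7+3+2=12$ conjugacy classes. Table~\ref{tab:portraits} gives the orbits of both critical points for each of the maps (1)--(12), and shows that these maps are PCF. A conjugacy induces an isomorphism between the directed graphs in the table which takes critical points to critical points. No two of the graphs are isomorphic in this way. So the maps represent twelve different classes, and there are no others.
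\end{proof}

\begin{table}[ht]
\caption{Critical portraits of the maps in Theorem~\ref{thm:main}. An arrow joins a point to its image, and is doubled when the point is critical.}
\label{tab:portraits}
\centering
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|c|l|}\hline
Map & Critical portrait\\ \hline\hline
(1) & $0\Rightarrow0$, \quad $\infty\Rightarrow\infty$\\
(2) & $0\Rightarrow\infty\Rightarrow0$\\
(3) & $0\Rightarrow-2\to2\to2$, \quad $\infty\Rightarrow\infty$\\
(4) & $0\Rightarrow-1\to0$, \quad $\infty\Rightarrow\infty$\\
(5) & $1\Rightarrow\infty\Rightarrow0\to\frac12\to2\to\frac12$\\
(6) & $1\Rightarrow\infty\Rightarrow0\to1$\\
(7) & $\frac12\Rightarrow1\to\infty\Rightarrow0\to\infty$\\
(8) & $\frac23\Rightarrow1\to\frac43\to\infty\Rightarrow0\to\infty$\\
(9) & $1\Rightarrow\infty\Rightarrow0\to2\to2$\\
(10) & $\frac{-1\pm\sqrt5}{2}\Rightarrow\frac{3\pm\sqrt5}{4}\to2\to\infty\to0\to\infty$\\
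(11) & $\pm\frac1{\sqrt2}\Rightarrow1\pm\frac1{\sqrt2}\to\infty\to0\to0$\\
(12) & $0\Rightarrow1\to0$, \quad $\frac12\Rightarrow\frac14\to\infty\to\infty$\\ \hline
\end{tabular}
\end{table}

\begin{rem}
Lukas, Manes, and Yap observe that the nonpolynomial maps on their list have $\sigma_1=-6$ or $\sigma_1=-2$, with two exceptions having denominator $3$, and they ask why~\cite[Section 4]{LMY}. The proof offers a partial answer. For maps of integral type, the quantity forced to be a small positive integer is $B=8/(2-\sigma_1)$, and $B=1,2,3$ give $\sigma_1=-6,-2,-2/3$. The remaining value $\sigma_1=-10/3$ is the case $k=-3$ of Proposition~\ref{prop:exceptional}.
\end{rem}

\end{document}
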